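\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb}

\renewcommand{\phi}{\varphi}
\newcommand{\Act}{\mathsf{Act}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\Rf}{\operatorname{Ref}}
\newcommand{\refuse}[1]{\mathbf{ref}(#1)}
\newcommand{\Op}[1]{[\![#1]\!]}
\newcommand{\diam}[1]{\langle #1\rangle}
\newcommand{\pd}[1]{\overline{#1}}
\newcommand{\supp}[1]{\lceil #1\rceil}
\newcommand{\ar}[1]{\stackrel{#1}{\longrightarrow}}
\newcommand{\nar}[1]{\stackrel{#1}{\nrightarrow}}
\newcommand{\war}[1]{\stackrel{\hat{#1}}{\Longrightarrow}}
\newcommand{\mv}[1]{\stackrel{#1}{\rightsquigarrow}}
\newcommand{\rB}{\mathrel{\B}}
\newcommand{\rR}{\mathrel{\R}}
\newcommand{\lB}{\mathrel{\B^\dagger}}
\newcommand{\lR}{\mathrel{\R^\dagger}}
\newcommand{\forsim}{\lhd_{S}}
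\newcommand{\failsim}{\lhd_{\mathit{FS}}}

\begin{document}

\title{Characterising Probabilistic Processes\\ with One Fixpoint Lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Characterising Probabilistic Processes with One Fixpoint Lemma}
\institute{}
\maketitle

\begin{abstract}
Deng and van Glabbeek gave characteristic formulae, in a probabilistic
mu-calculus, for six (bi)simulation relations on finite-state processes
with probabilistic and nondeterministic choice. They also characterised
each relation by a fixpoint-free fragment of the calculus. In this paper
we obtain both results, for all six relations, from a single short
argument. The characteristic equations are verified only for the
identity relation, no distinguishing formulae are constructed, and the
fixpoint operators are dealt with by a three-line lemma on complete
lattices.
\end{abstract}

\section{Introduction}

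A process can be verified by comparing it with another process or by
checking it against a formula. Two kinds of theorem connect these
methods. A \emph{modal characterisation} \cite{HM85} says that $s$ is
related to $t$ exactly when every formula true of $s$ is true of $t$.
A \emph{characteristic formula} \cite{SI94} for $s$ is a single formula
whose models are the processes to which $s$ is related.

For probabilistic processes, Deng and van Glabbeek \cite{DG10}
established theorems of both kinds. They treat strong and weak
probabilistic simulation and bisimulation \cite{SL94,Seg95}, forward
simulation \cite{Seg95} and failure simulation \cite{DGHM08}. Their main
result (Theorems 1--3 of the arXiv version) is that for each relation the
greatest solution of an explicit equation system yields characteristic
formulae. Their Theorem~4 is the modal characterisation. The proofs are
written out for strong bisimulation and consist of five arguments:
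\begin{enumerate}
\item[(a)] the greatest solution of an equation system is denoted by a formula;
\item[(b)] every post-fixpoint of the equations gives a (bi)simulation;
\item[(c)] every (bi)simulation gives a post-fixpoint;
\item[(d)] the logic is sound, with separate constructions for $\mu$ and $\nu$;
\item[(e)] the fixpoint-free logic is complete, by a construction of
distinguishing formulae.
\end{enumerate}

Other work streamlines one or the other of the two theorems. Aceto et al.\
\cite{AIS09,AILS12} reduce (b) and (c) to checking, for every relation,
that the equations express the clauses defining the semantics. Sack and
Zhang \cite{SZ12} carry this method over to probabilistic automata.
Modal characterisations in related settings appear in
\cite{DD11,HPSWZ11,Hen12,CR15}, and Beohar et al.\ \cite{BGKM23} give a
lattice-theoretic account of such theorems.

In this paper we show that much of the work disappears when the two
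theorems are proved together. The tool is the fact that a family that is
closed under meets and under a monotone map contains the greatest
fixpoint of that map. Applied to the sets that are closed under the
behavioural relation, it settles both fixpoint cases of (d). Applied to
the definable sets, it gives (a), and with a \emph{fixpoint-free} formula
$\chi_s$. It is immediate from the equations that $s$ satisfies $\chi_s$.
So (c) is an instance of soundness, and (e) is an instance of (b).

We keep the equations and logics of \cite{DG10}, allow infinite
branching, and assume none of the lemmas of that paper. The only
background results used are the Knaster--Tarski theorem and the
separation of a point from a convex set in $\mathbb{R}^n$.

The contribution is this arrangement of the proof, and its ingredients
have precedents. The fixpoint lemma is known from forward completeness in
abstract interpretation and from up-to techniques \cite{RT07,BGGP18}.
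Infinitary characteristic formulae are studied in \cite{AILS12}.
Completeness is deduced from characteristic formulae in \cite{DGHM08} for
recursion-free processes, and in a remark of \cite{DG10} for the logic
\emph{with} fixpoints. Treating distributions as the states of a
transition system with a convex structure is also familiar
\cite{Hen12,CR15,BSS17}.

Section~\ref{s:sim} presents the six relations and their transfer
property. Section~\ref{s:mu} presents the logic, the fixpoint lemma and
its two applications. Characteristic formulae are obtained in
Section~\ref{s:ces} and modal characterisations in Section~\ref{s:mod}.
Section~\ref{s:end} compares the proof with the original one.

\section{Probabilistic (bi)simulations}\label{s:sim}

Let $S$ be a finite set of states and $\D\subseteq\mathbb{R}^S$ the set
of probability distributions on $S$. The support of $\Delta\in\D$ is
$\supp\Delta$, and $\pd s$ is the point distribution at $s$. For a
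relation $\R$ we put $\R(x)=\{y\mid x\rR y\}$. A relation on $\D$ is
\emph{convex} if it is a convex subset of $\D\times\D$. The convex hull
of $V\subseteq\D$ is written $\conv V$. As the dimension is finite, it
contains all countable convex combinations of elements of
$V$.\footnote{This is standard \cite{RW58}. Let $x=\sum_i p_ix_i$ with
all $p_i>0$. The affine hull $H$ of the $x_i$ is closed, so $x\in H$. If
$x\notin\conv\{x_i\}_i$, separation gives a non-constant affine function
$f$ on $H$ with $f(x_i)\ge f(x)$ for all $i$. But
$f(x)=\sum_i p_if(x_i)$ forces equality for all $i$, which makes $f$
constant.}

\begin{definition}\rm\label{d:lift}
The \emph{lifting} $\R^\dagger\subseteq\D\times\D$ of
$\R\subseteq S\times\D$ consists of all countable convex combinations
$\sum_i p_i\cdot(\pd{s_i},\Theta_i)$ with $s_i\rR\Theta_i$.
\end{definition}

A relation between states is viewed as a subset of $S\times\D$ by
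identifying $t$ with $\pd t$. This gives the usual lifting of such a
relation, which satisfies $(\R^{-1})^\dagger=(\R^\dagger)^{-1}$.

We fix a \emph{probabilistic labelled transition system} (pLTS) on $S$,
that is, a relation ${\ar a}\subseteq S\times\D$ for each
$a\in\Act_\tau=\Act\cup\{\tau\}$, where $\tau\notin\Act$ is the internal
action. The relation $\ar{\hat a}$ equals $\ar a$, except that
$\ar{\hat\tau}$ also contains the idle steps $(s,\pd s)$. Between
distributions these arrows denote the lifted relations. The weak
transition $\war\tau$ is the reflexive transitive closure of
$\ar{\hat\tau}$ on $\D$, and for $a\in\Act$ the weak transition $\war a$
is the composition $\war\tau\ar{\hat a}\war\tau$. This definition is
intended for divergence-free systems, as in \cite{DG10}, but our proofs
do not use that assumption.

For $A\subseteq\Act$, a state \emph{refuses} $A$ if it has no transition
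with a label in $A\cup\{\tau\}$. A distribution refuses $A$ if every
state in its support does. Put
\[\Rf(A)=\{\Theta\mid \Theta\war\tau\Theta'
  \text{ for some $\Theta'$ that refuses }A\}.\]

\begin{proposition}\rm\label{p:convex}
For $\R\subseteq S\times\D$ and $\Delta\in\D$ we have
\begin{equation}\label{e:lift}
\R^\dagger(\Delta)=\Big\{\sum_{s\in\supp\Delta}\Delta(s)\cdot\Theta_s
  \;\Big|\;\Theta_s\in\conv\R(s)\Big\}.
\end{equation}
The relations $\R^\dagger$, $\ar a$, $\war a$ on $\D$ and the sets
$\Rf(A)$ are convex.
\end{proposition}

\begin{proof}
For $\subseteq$, group the terms in Definition~\ref{d:lift} by putting
$\Theta_s=\sum_{i:\,s_i=s}\frac{p_i}{\Delta(s)}\cdot\Theta_i$. For
$\supseteq$, expand each $\Theta_s$. Liftings are convex by definition.
Convexity is preserved by composition and by increasing unions, and the
powers of the reflexive relation $\ar{\hat\tau}$ increase, so $\war a$ is
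convex. Finally, $\Rf(A)$ is the preimage of a convex set under a convex
relation. \qed
\end{proof}

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.4}
\setlength{\tabcolsep}{4pt}
\begin{tabular}{|l|c|c|c|c|c|}
\hline
\emph{relation} & $\B$ & $P$ & $\mv a$ & \emph{conditions} & \emph{extra connectives}\\
\hline\hline
strong prob.\ similarity   & $\prec$    & $\pd S$ & $\ar a$  & (S)      & $\downarrow$\\
strong prob.\ bisimilarity & $\sim$     & $\pd S$ & $\ar a$  & (S), (B) & $\downarrow,\ \neg,\ [a]$\\
weak prob.\ similarity     & $\precsim$ & $\pd S$ & $\war a$ & (S)      & $\downarrow$\\
weak prob.\ bisimilarity   & $\approx$  & $\pd S$ & $\war a$ & (S), (B) & $\downarrow,\ \neg,\ [a]$\\
forward similarity         & $\forsim$  & $\D$    & $\war a$ & (S)      & none\\
failure similarity         & $\failsim$ & $\D$    & $\war a$ & (S), (F) & $\refuse A$\\
\hline
\end{tabular}
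\medskip
\caption{The six relations and their logics, where
$\pd S=\{\pd t\mid t\in S\}$}\label{t:six}
\end{table}

From now on we fix any one row of Table~\ref{t:six}. It specifies a set
$P\subseteq\D$, transition relations $\mv a$ on $\D$, and some of the
conditions below.

\begin{definition}\rm\label{d:sim}
A \emph{witness} is a relation $\R\subseteq S\times P$ that meets the
conditions listed in the chosen row:
\begin{itemize}
\item[(S)] if $s\rR\Theta$ and $s\ar a\Delta'$, then $\Theta\mv a\Theta'$
and $\Delta'\lR\Theta'$ for some $\Theta'$;
\item[(B)] $\R^{-1}$ satisfies (S);
\item[(F)] if $s$ refuses $A$, then $\R(s)\subseteq\Rf(A)$.
\end{itemize}
The behavioural relation $\B$ is the union of all witnesses.
\end{definition}

Thus the witnesses are the simulations or bisimulations of the kind in
question. Since lifting is monotone, $\B$ is itself a witness. In the two
rows with (B), both $\B$ and $\B^\dagger$ are symmetric.

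The next statement is the transfer property of \cite[Lemma~1]{DG10}.
Convexity proves it for all rows at once.

\begin{lemma}\label{l:transfer}
If $\Delta\lB\Theta$ and $\Delta\mv a\Delta'$, then $\Theta\mv a\Theta'$
and $\Delta'\lB\Theta'$ for some $\Theta'$.
\end{lemma}

\begin{proof}
Let $M$ be the set of pairs $(\Delta',\Theta)$ for which such a $\Theta'$
exists. It is the composition of $\B^\dagger$ with the converse of
$\mv a$, so it is convex. Let $T\subseteq S\times\D$ be $\ar a$ in the
two strong rows and $\ar{\hat a}$ in the others. Then
$T(s)\times\B(s)\subseteq M$ for every $s$. This is (S), apart from the
idle step, which is matched by $\Theta'=\Theta$. Hence
\[\conv T(s)\times\conv\B(s)=\conv\big(T(s)\times\B(s)\big)\subseteq M.\]
Averaging with the weights $\Delta(s)$ and using (\ref{e:lift}) gives
$T^\dagger(\Delta)\times\B^\dagger(\Delta)\subseteq M$. This is the claim
for a single lifted step. A weak transition is a finite sequence of such
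steps, and we match them one after another. \qed
\end{proof}

\section{The probabilistic modal mu-calculus}\label{s:mu}

The logic $\cL^\mu_\B$ of \cite{DG10} has the constructs
\[X,\quad \bigwedge_{i\in I}\phi_i,\quad \bigvee_{i\in I}\phi_i,\quad
\diam a\phi,\quad \bigoplus_{i\in I}p_i\cdot\phi_i,\quad
\bigoplus_{i\in I}\phi_i,\quad \mu X.\phi,\quad \nu X.\phi\]
together with the extra connectives of Table~\ref{t:six}. Here $I$ is an
arbitrary set, the $p_i$ are probabilities with sum $1$, and in
$\mu X.\phi$ and $\nu X.\phi$ the variable $X$ occurs in $\phi$ only
\emph{positively}, that is, under an even number of negations. The empty
conjunction is $\mathtt{true}$. The formulae without variables and
fixpoint operators form the fragment $\cL_\B$.

Given an \emph{environment} $\rho$, which maps variables to subsets of
$\D$, a formula denotes a set $\Op\phi_\rho\subseteq\D$. We have
$\Op X_\rho=\rho(X)$ and $\Op{\refuse A}_\rho=\Rf(A)$. The connectives
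$\bigwedge,\bigvee,\neg$ are intersection, union and complement,
$[a]\phi$ has the meaning of $\neg\diam a\neg\phi$, and
\begin{align*}
\Op{\diam a\phi}_\rho
 &=\{\Delta\mid \Delta\mv a\Delta'\text{ for some }\Delta'\in\Op\phi_\rho\},\\
\Op{{\downarrow}\phi}_\rho
 &=\{\Delta\mid \pd s\in\Op\phi_\rho\text{ for all }s\in\supp\Delta\},\\
\Op{{\textstyle\bigoplus_i} p_i\cdot\phi_i}_\rho
 &=\{{\textstyle\sum_i} p_i\cdot\Delta_i\mid
     \Delta_i\in\Op{\phi_i}_\rho\text{ for all }i\}.
\end{align*}
The formula $\bigoplus_i\phi_i$ denotes the union of the last set over
all choices of the $p_i$. Finally, $\mu X.\phi$ and $\nu X.\phi$ denote
the least and greatest fixpoints of the monotone map
$V\mapsto\Op\phi_{\rho[X\mapsto V]}$. For closed $\phi$ we omit $\rho$
and write $\Delta\models\phi$ for $\Delta\in\Op\phi$.

By the Knaster--Tarski theorem \cite{Tar55}, a monotone map $f$ on a
complete lattice has a greatest fixpoint $\nu f$, which lies above every
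\emph{post-fixpoint} $x\le f(x)$. Dually, it has a least fixpoint $\mu f$.

\begin{lemma}\label{l:fix}
Let $f$ be a monotone map on a complete lattice, and let $K$ be a subset
with $f(K)\subseteq K$. If $K$ is closed under arbitrary meets, then
$\nu f\in K$. If $K$ is closed under arbitrary joins, then $\mu f\in K$.
\end{lemma}

\begin{proof}
Let $k$ be the least element of $K$ above $\nu f$. Then $f(k)\in K$ and
$f(k)\ge f(\nu f)=\nu f$, so $k\le f(k)$. Hence $k\le\nu f$, that is,
$\nu f=k\in K$. The second claim is dual. \qed
\end{proof}

Our first application is the soundness of the logic.

\begin{lemma}\label{l:sound}
Let $\phi\in\cL^\mu_\B$ be closed. If $\Delta\lB\Theta$ and
$\Delta\models\phi$, then $\Theta\models\phi$.
\end{lemma}

\begin{proof}
Call $V\subseteq\D$ \emph{invariant} if $\B^\dagger(\Delta)\subseteq V$
for all $\Delta\in V$. We show by induction on $\phi$ that $\Op\phi_\rho$
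is invariant whenever all values of $\rho$ are. Variables are immediate.
Invariant sets are closed under arbitrary intersections and unions. This
covers $\bigwedge$ and $\bigvee$. By Lemma~\ref{l:fix} it also covers
$\nu$ and $\mu$, since by induction $V\mapsto\Op\phi_{\rho[X\mapsto V]}$
preserves invariance. Lemma~\ref{l:transfer} covers $\diam a$. Where
$\neg$ and $[a]$ are allowed, $\B^\dagger$ is symmetric, so complements
of invariant sets are invariant, and these two are covered as well.

For the remaining connectives, let $\Delta$ satisfy the formula and let
$\Delta\lB\Theta$. By (\ref{e:lift}),
$\Theta=\sum_{s\in\supp\Delta}\Delta(s)\cdot\Theta_s$ with
$\Theta_s\in\conv\B(s)$.
\begin{itemize}
\item Either form of $\bigoplus$. Let $\Delta=\sum_ip_i\cdot\Delta_i$
with $\Delta_i\in\Op{\phi_i}_\rho$. If $p_i>0$, then
$\supp{\Delta_i}\subseteq\supp\Delta$, and we put
$\Gamma_i=\sum_s\Delta_i(s)\cdot\Theta_s\in\B^\dagger(\Delta_i)$. If
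$p_i=0$, put $\Gamma_i=\Delta_i$. Then $\Theta=\sum_ip_i\cdot\Gamma_i$,
and $\Gamma_i\in\Op{\phi_i}_\rho$ by induction.
\item ${\downarrow}\phi$. For each $t\in\supp\Theta$ there is an
$s\in\supp\Delta$ with $s\rB\pd t$. As $\pd s\in\Op\phi_\rho$, induction
gives $\pd t\in\Op\phi_\rho$.
\item $\refuse A$. Let $\Delta\war\tau\Delta'$, where $\Delta'$ refuses
$A$. Lemma~\ref{l:transfer} gives
$\Theta\war\tau\Theta'\in\B^\dagger(\Delta')$. By (\ref{e:lift}) and (F),
$\Theta'\in\conv\Rf(A)=\Rf(A)$. Hence $\Theta\in\Rf(A)$. \qed
\end{itemize}
\end{proof}

An \emph{equation system} $E$ consists of equations $X_i=\phi_i$ for
distinct variables $X_1,\dots,X_n$. These are the only free variables of
the $\phi_i\in\cL^\mu_\B$, and they occur only positively. Environments
on these variables form a complete lattice under pointwise inclusion.
On it, $\cF_E(\rho)(X_i)=\Op{\phi_i}_\rho$ defines a monotone map, whose
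greatest fixpoint $\nu_E$ is the \emph{greatest solution} of $E$. Here is
the second application of Lemma~\ref{l:fix}.

\begin{lemma}\label{l:def}
If $E$ contains no fixpoint operators, then each $\nu_E(X_i)$ is denoted
by a formula of $\cL_\B$.
\end{lemma}

\begin{proof}
Let $K$ be the set of environments all of whose values are denoted by
formulae of $\cL_\B$. Taking conjunctions shows that $K$ is closed under
arbitrary meets. Substituting the defining formulae into the $\phi_i$
shows that $\cF_E(K)\subseteq K$. So $\nu_E\in K$ by Lemma~\ref{l:fix}.
\qed
\end{proof}

\begin{remark}\label{r:finite}
The formula from Lemma~\ref{l:def} may be infinite. A closed formula of
$\cL^\mu_\B$ with the same denotation, finite whenever the $\phi_i$ are,
is given by the classical elimination of variables \cite{Bek84,Mul98}
used in \cite{DG10}. Our proofs do not need it, but its justification is
short. Obtain $E'$ from $E$ by deleting an equation $Z=\phi$ and
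substituting $\nu Z.\phi$ for $Z$ in the others. Now
$\Op{\nu Z.\phi}_\rho$ is the largest $W$ with
$W\subseteq\Op\phi_{\rho[Z\mapsto W]}$. So, by monotonicity, $\rho$ is a
post-fixpoint of $\cF_{E'}$ iff some $\rho[Z\mapsto W]$ is a
post-fixpoint of $\cF_E$. Hence $\nu_{E'}$ and $\nu_E$ agree on the
remaining variables. Repeat until a single equation $X_i=\psi$ is left,
and take $\nu X_i.\psi$.
\end{remark}

\section{Characteristic equation systems}\label{s:ces}

The six equation systems of \cite{DG10} fit into one definition.

\begin{definition}\rm\label{d:ces}
Take a variable $X_s$ for each $s\in S$. For $\Delta\in\D$ put
\[X_\Delta=\bigoplus_{s\in\supp\Delta}\Delta(s)\cdot{\downarrow}X_s
  \ \text{ if }P=\pd S,\qquad
  X_\Delta=\bigoplus_{s\in\supp\Delta}\Delta(s)\cdot X_s
  \ \text{ if }P=\D,\]
according to the entry for $P$ in Table~\ref{t:six}. The
\emph{characteristic equation system} $E$ for $\B$ has the equations
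\[X_s=\phi_s,\qquad\text{where}\quad
  \phi_s=\Big(\bigwedge_{s\ar a\Delta}\diam aX_\Delta\Big)\wedge\psi_s .\]
Writing $A_s$ for the set of $a\in\Act$ such that $s$ has no
$a$-transition, the last conjunct is
\[\psi_s=\begin{cases}
\bigwedge_{a\in\Act_\tau}[a]\bigoplus_{s\ar a\Delta}X_\Delta
  &\text{for }\sim,\\[3pt]
\bigwedge_{a\in\Act_\tau}[a]\bigvee_{\pd s\mv a\Delta}X_\Delta
  &\text{for }\approx\text{, and as an alternative for }\sim,\\[3pt]
\refuse{A_s}
  &\text{for $\failsim$, if $s$ has no $\tau$-transition},\\[3pt]
\mathtt{true}&\text{otherwise.}
\end{cases}\]
\end{definition}

\begin{theorem}[Characteristic formulae]\label{t:char}
Let $\B$ be any of the six relations and $E$ its characteristic equation
system. For each $s\in S$ there is a formula $\chi_s\in\cL_\B$ with
$\Op{\chi_s}=\nu_E(X_s)$, and for all $\Theta\in P$ the following are
equivalent:
\begin{enumerate}
\item $s\rB\Theta$, that is, $s\rR\Theta$ for some witness $\R$;
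\item $\Theta\in\rho(X_s)$ for some post-fixpoint $\rho$ of $\cF_E$;
\item $\Theta\in\nu_E(X_s)$, that is, $\Theta\models\chi_s$.
\end{enumerate}
\end{theorem}

\begin{proof}
Lemma~\ref{l:def} provides $\chi_s$. Statements 2 and 3 are equivalent
because $\nu_E$ is the greatest post-fixpoint.

$(1\Rightarrow3)$ Consider the environment with
$\iota(X_s)=\{\pd s\}$ for all $s$. It has
$\Op{X_\Delta}_\iota=\{\Delta\}$, and so $\pd s$ satisfies every conjunct
of $\phi_s$ under $\iota$. Indeed, $s\ar a\Delta$ implies
$\pd s\mv a\Delta$; the argument of $[a]$ denotes, in either form, exactly
$\{\Delta\mid\pd s\mv a\Delta\}$; and a state $s$ without
$\tau$-transitions refuses $A_s$. Thus $\iota$ is a post-fixpoint, whence
\begin{equation}\label{e:self}
\pd s\models\chi_s .
\end{equation}
If $s\rB\Theta$, then $\pd s\lB\Theta$, and Lemma~\ref{l:sound} gives
$\Theta\models\chi_s$.

$(2\Rightarrow1)$ Let $\rho$ be a post-fixpoint and define $\R$ by
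$\R(s)=\rho(X_s)\cap P$. We show that $\R$ is a witness. The components
of $X_\Delta$ denote $\conv\R(s)$ if they carry $\downarrow$, and $\R(s)$
if they do not. In both cases (\ref{e:lift}) gives
\begin{equation}\label{e:incl}
\Op{X_\Delta}_\rho\subseteq\R^\dagger(\Delta).
\end{equation}
Now let $s\rR\Theta$, so that $\Theta\in\Op{\phi_s}_\rho$.
\begin{itemize}
\item[(S)] If $s\ar a\Delta$, the conjunct $\diam aX_\Delta$ and
(\ref{e:incl}) give $\Theta\mv a\Theta'$ with $\Delta\lR\Theta'$.
\item[(B)] Let $\Theta=\pd t$ and $t\ar a\Theta'$. Then $\Theta'$
satisfies the argument of $[a]$ in $\psi_s$, and we need a $\Delta$ with
$\pd s\mv a\Delta$ and $\Delta\lR\Theta'$. For the form with $\bigvee$
this is (\ref{e:incl}). For the form with $\bigoplus$, (\ref{e:incl})
gives $\Theta'=\sum_ip_i\cdot\Theta_i$ with $s\ar a\Delta_i$ and
$\Delta_i\lR\Theta_i$, and $\Delta=\sum_ip_i\cdot\Delta_i$ will do.
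\item[(F)] If $s$ refuses $A$, then it has no $\tau$-transition and
$A\subseteq A_s$. Hence $\Theta\in\Rf(A_s)\subseteq\Rf(A)$. \qed
\end{itemize}
\end{proof}

This contains Theorems~2 and~3 of \cite{DG10},\footnote{In item 3(d) of
Theorem~3 there, $\failsim$ on the left is a misprint for $\forsim$.} and
Remark~\ref{r:finite} recovers Theorem~1 of that paper together with its
finite formulae.

\section{Modal characterisations}\label{s:mod}

Since $\chi_s$ already lies in the fixpoint-free fragment, the modal
characterisation needs no further construction.

\begin{definition}\rm
Write $\Delta\sqsubseteq^\mu_\B\Theta$ if $\Theta$ satisfies every closed
formula of $\cL^\mu_\B$ that $\Delta$ satisfies. Define
$\sqsubseteq_\B$ in the same way from $\cL_\B$.
\end{definition}

For $\sim$ and $\approx$ the logics contain negation, so these relations
say that $\Delta$ and $\Theta$ satisfy the same formulae.

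\begin{theorem}[Modal characterisation]\label{t:modal}
Let $\B$ be any of the six relations, $s\in S$ and $\Theta\in P$. Then
\[s\rB\Theta\quad\text{iff}\quad\pd s\sqsubseteq^\mu_\B\Theta
  \quad\text{iff}\quad\pd s\sqsubseteq_\B\Theta .\]
\end{theorem}

\begin{proof}
The first statement implies the second by Lemma~\ref{l:sound}, and the
second clearly implies the third. The third, with (\ref{e:self}), gives
$\Theta\models\chi_s$, and so $s\rB\Theta$ by Theorem~\ref{t:char}. \qed
\end{proof}

This is Theorem~4 of \cite{DG10}. The proof given there shows for $\sim$
that $\B^\dagger$, $\sqsubseteq^\mu_\B$ and $\sqsubseteq_\B$ even coincide
on all pairs of distributions. This too follows, for all six relations.
Let $\chi_\Delta$ be $X_\Delta$ with each $X_s$ replaced by $\chi_s$. Then
$\Delta\models\chi_\Delta$ by (\ref{e:self}), and
$\Op{\chi_\Delta}\subseteq\B^\dagger(\Delta)$ by (\ref{e:incl}) with
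$\rho=\nu_E$. So $\Delta\sqsubseteq_\B\Theta$ implies $\Delta\lB\Theta$,
and Lemma~\ref{l:sound} closes the cycle.

Our completeness argument uses infinite conjunctions. They belong to the
logic as defined in \cite{DG10}, where the completeness proof also forms
conjunctions over possibly uncountable sets of distributions. We make no
claim about the fragment with finite conjunctions only.

\section{Concluding remarks}\label{s:end}

We have proved both theorems of \cite{DG10} for all six relations, with
no case left to analogy. Table~\ref{t:cmp} shows what has become of each
part of the original proof.

\begin{table}
\centering
\renewcommand{\arraystretch}{1.2}
\setlength{\tabcolsep}{4pt}
\begin{tabular}{|l|l|}
\hline
\emph{in \cite{DG10}} & \emph{here}\\
\hline\hline
two liftings, each with a transfer argument & one lifting, one convexity argument\\
(a) three transformation rules, cited & Lemma~\ref{l:fix} for definable sets\\
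(b) post-fixpoints give (bi)simulations & kept\\
(c) (bi)simulations give post-fixpoints & checked for the identity only\\
(d) constructions for $\mu$ and $\nu$ & Lemma~\ref{l:fix} for invariant sets\\
(d) other connectives & kept\\
(e) distinguishing formulae & not needed\\
\hline
\end{tabular}
\medskip
\caption{The two proofs compared}\label{t:cmp}
\end{table}

The saving in (c) also sets the proof apart from the general method of
\cite{AIS09}. That method associates with each relation $\R$ the
environment $X_s\mapsto\R(s)$, and requires $\phi_s$ to express the
simulation clauses exactly in all these environments. For the forward and
failure equations of Definition~\ref{d:ces} this requirement fails. Let
the only transitions be $s\ar a\pd u$ and
$t\ar a\frac12\pd u+\frac12\pd v$, with $a\in\Act$ and four distinct
states. Then $\R=\{(s,\pd t),(u,\pd u),(u,\pd v)\}$ is a forward and a
failure simulation. Yet in its environment $X_{\pd u}$ denotes
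$\{\pd u,\pd v\}$, so $\pd t$ does not satisfy $\phi_s$. A direct proof of
(c) must therefore first pass to convex hulls. The identity environment
needs no such adjustment, and for other environments we use only the easy
inclusion (\ref{e:incl}).

Finally, Lemma~\ref{l:def} uses only that the fragment is closed under
conjunction and under substitution into the $\phi_s$. So
Theorem~\ref{t:modal} remains true for every fragment of $\cL_\B$ with
these two closure properties.

\end{document}
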